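\documentclass[11pt]{article}
\usepackage[hmargin=1.2in, vmargin=1.3in]{geometry}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\C}{\cat C}
\newcommand{\D}{\cat D}
\newcommand{\W}{\cat W}
\newcommand{\Mod}{\cat{Mod}}
\newcommand{\Diag}{\cat{Diag}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{{\lvert #1 \rvert}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\tor}{\relbar\joinrel\mapstochar\joinrel\rightarrow}
\newcommand{\To}{\Rightarrow}
\newcommand{\TO}{\Rrightarrow}
\newcommand{\oeta}{\overline\eta}
\newcommand{\oeps}{\overline\epsilon}
\newcommand{\omu}{\overline\mu}
\newcommand{\oDelta}{\overline\Delta}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Thm}[Prop]{Theorem}
\theoremstyle{definition}
\newtheorem{Defn}[Prop]{Definition}
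\newtheorem{Rk}[Prop]{Remark}

\begin{document}
\title{Polycategories via pseudo-distributive laws,\\ without double clubs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Garner's theorem that symmetric
polycategories are the monads on discrete objects in the two-sided Kleisli
bicategory of a pseudo-distributive law on $\Mod$. In place of the theory of
double clubs, we use the observation that every 2-cell involved preserves the
\emph{values} of elements in an arbitrary symmetric strict monoidal category.
Particular choices of this category yield all the coherence conditions and
compute the constraints of the Kleisli bicategory. What remains is elementary
reasoning about the contraction of trees.
\end{abstract}

\section{Introduction}

A \emph{polycategory}, in the sense of Szabo \cite{szabo}, has maps with
several inputs and several outputs, which are composed along one object at a
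time. Polycategories underlie the weakly distributive categories of
\cite{cs}, and in the one-object case they are known to algebraists as
\emph{dioperads} \cite{gan}.

Like categories and multicategories, they can be described as monads in a
bicategory. Koslowski \cite{koslowski} did this for planar polycategories,
using spans, and Garner \cite{garner} for symmetric ones, using profunctors.
The free symmetric strict monoidal category construction $S$ is both a
pseudomonad and a pseudocomonad on the bicategory $\Mod$ of profunctors.
Garner's theorem says that the tree-shaped, or \emph{suitable}, matchings form
a pseudo-distributive law $\delta$ between these two structures, and that
symmetric polycategories with object set $X$ are the monads on $X$ in the
resulting two-sided Kleisli bicategory $Kl(\delta)$.

The proof in \cite{garner}, which is the only one we know of, is long. It
rests on a companion paper \cite{clubs}, which extends Kelly's clubs to pseudo
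double categories. An equivalence of double categories established there
reduces the problem to the terminal category, where the law is built by a
calculus of pushouts of finite cardinals. The final comparison of the monad
axioms with the polycategory axioms is left to the reader.

Here we work directly in $\Mod$, at all categories at once. If the objects and
elements from which we start are interpreted in a symmetric strict monoidal
category $\W$, then each element of each profunctor in the story acquires a
\emph{value}, which is an arrow of $\W$; and each structural 2-cell preserves
values. Since $\W$ and the interpretation are arbitrary, this property is
stable under pasting and under whiskering on both sides. It is this stability
that makes double clubs unnecessary. When $\W$ is free on a category, we obtain
the pseudo-naturality axioms, the modification axioms and the ten axioms for a
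pseudo-distributive law. When $\W$ is a category of string diagrams, we obtain
the associativity and unit constraints of $Kl(\delta)$ without calculation,
and the comparison with polycategories can then be given in full.

Several ingredients come from earlier work. The law $\delta$ is Garner's. So is
the idea of proving its ten axioms by cancelling a monomorphism, which he
applies at the terminal category \cite[\S 4.6]{garner}; our values generalise
his projections onto $S$. The connected components in Proposition~\ref{mult}
are an elementary form of his pushouts. Trees with levels appear in
\cite[\S 4]{gan}, where it is stated, for one object and positive arities, that
dioperads are the monoids for a product given by two-level trees; see
\cite{vallette} for the analogue for properads. String diagrams go back to
\cite{js}, and the description of polycategories by trees may be found in
\cite{gh}. We do not assume any result of these papers.

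In Section 2, we give the definitions needed to state the theorem. In
Section~3, we introduce valuations. In Section 4, we construct $\delta$ and
identify the monads in $Kl(\delta)$. The axioms for a pseudo-distributive law
are listed in an Appendix.

\section{Profunctors and polycategories}

\subsection{Profunctors}

A profunctor $F \colon \C \tor \D$ between small categories is a functor
$\D^\op \times \C \to \cat{Set}$. We picture $f \in F(d;c)$ as an arrow
$d \to c$, and write composites of arrows and elements in diagrammatic order,
with a dot. An element of $(G \circ F)(e;c)$ is a pair $(g,f)$ of elements
$e \to d \to c$, taken modulo the relation
$(g \cdot h, f) \sim (g, h \cdot f)$, which we call \defn{sliding} $h$. A
functor $\phi \colon \C \to \D$ gives profunctors
$\phi_\ast(d;c) = \D(d, \phi c)$ and $\phi^\ast(c;d) = \D(\phi c, d)$, and
composition of elements gives the Yoneda isomorphism
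\begin{equation}\label{yoneda}
 (\psi^\ast \circ F \circ \phi_\ast)(b;a) \cong F(\psi b; \phi a).
\end{equation}

The objects of $S\C$ are the finite lists of objects of $\C$. An element
$(d_1, \dots, d_n) \to (c_1, \dots, c_n)$ of $SF \colon S\C \tor S\D$ is a
permutation $\sigma$ together with elements $f_i \in F(d_i; c_{\sigma i})$;
there are none between lists of different lengths. The arrows of $S\C$ are
given by $\Hom_{S\C} = S(\Hom_\C)$, so that $S(\phi_\ast) = (S\phi)_\ast$ and
$S(\phi^\ast) = (S\phi)^\ast$. The map
\begin{equation}\label{compositor}
 SG \circ SF \to S(G \circ F), \qquad
 \big((\sigma, (g_i)), (\tau, (f_j))\big) \mapsto
 \big(\tau\sigma, (g_i, f_{\sigma i})_i\big)
\end{equation}
is invertible, since $\sigma$ can be slid away, and the sliding which remains
takes place in each coordinate separately. It is associative and unital, and
makes $S$ a homomorphism $\Mod \to \Mod$.

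For $p \geqslant 0$, erasing inner brackets \defn{flattens} an object $A$ of
$S^p\C$ to an object $\abs A$ of $S\C$, and an element $w$ of $S^pF$ to an
element $\abs w$ of $SF$; for $p = 0$ this means forming a one-element list. We
say that a profunctor $S^p\C \tor S^q\D$ is \defn{plain over $F$} if it is a
subprofunctor of
\[ (B;A) \mapsto SF(\abs B; \abs A). \]
For $(p,q) = (0,1)$, $(2,1)$, $(1,0)$ and $(1,2)$, we denote the whole of this
profunctor by $\eta[F]$, $\mu[F]$, $\epsilon[F]$ and $\Delta[F]$ respectively.
Taking $F = \Hom_\C$ gives the components $\eta_\C$, $\mu_\C$ of the usual
pseudomonad structure on $S$ (see \cite{fghw}), and the components
$\epsilon_\C$, $\Delta_\C$ of the dual pseudocomonad structure. We shall
recover both structures in \S\ref{pdd1}. We write $T$ for $S$ when it plays the
part of the pseudocomonad.

\subsection{Polycategories}

Our graphs are finite and undirected. Loops and parallel edges are allowed, and
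count as cycles. A \defn{forest} is a graph without cycles, and a \defn{tree}
is a forest with exactly one component.

Let $X$ be a set, seen as a discrete category. A \defn{collection} is a
profunctor $P \colon SX \tor SX$; that is, a family of sets $P(\Gamma;\Theta)$
of polymaps, indexed by pairs of possibly empty lists, with exchange
isomorphisms. Since $SX$ is equivalent to the groupoid of finite $X$-coloured
sets, we may evaluate $P$ at any pair of such sets.

\begin{Defn}
A \defn{$P$-diagram} $\Gamma \to \Theta$ consists of:
\begin{itemize}
\item a finite set of vertices, each having finite $X$-coloured sets of inputs
 and outputs, and a label in $P(\text{inputs}; \text{outputs})$;
\item a colour-preserving bijection from the entries of $\Gamma$ and the
 outputs of the vertices to the inputs of the vertices and the entries of
 $\Theta$. Its pairs are called \defn{wires}.
\end{itemize}
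Isomorphic diagrams $\Gamma \to \Theta$ are identified. The wires from a vertex
to a vertex are the \defn{edges} of a graph. A diagram is a \defn{$P$-tree} if
this graph is a tree and no wire runs directly from $\Gamma$ to $\Theta$.
\end{Defn}

Under gluing and juxtaposition, the $P$-diagrams are the arrows of a symmetric
strict monoidal category $\Diag(P)$. We identify $P(\Gamma;\Theta)$ with the
set of one-vertex $P$-trees $\Gamma \to \Theta$.

\begin{Defn}\label{poly}
A \defn{symmetric polycategory} with object set $X$ is a collection $P$ with
identities $\id_x \in P(x;x)$ and a composition, which assigns to each
two-vertex $P$-tree $\Gamma \to \Theta$ an element of $P(\Gamma;\Theta)$,
naturally in $\Gamma$ and $\Theta$. For an edge $e$ of a $P$-tree $t$, write
$t/e$ for the $P$-tree obtained by contracting $e$ and labelling the new vertex
with the composite of its two ends. The axioms are:
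\begin{enumerate}[(P1)]
\item composing with an identity vertex erases that vertex;
\item if $t$ has exactly two edges $e$ and $e'$, then $t/e/e' = t/e'/e$.
\end{enumerate}
\end{Defn}

This is the usual definition by binary composition \cite{cs, garner, gh}, with
the indices suppressed. Ordering the inputs and outputs of the two vertices
presents composition as a family of maps
\[ P(\Gamma; \Theta_1, x, \Theta_2) \times P(\Lambda_1, x, \Lambda_2; \Sigma)
 \to P(\Lambda_1, \Gamma, \Lambda_2; \Theta_1, \Sigma, \Theta_2), \]
and independence of the orderings is their compatibility with exchange. The
three shapes $\bullet \to \bullet \to \bullet$,
$\bullet \to \bullet \leftarrow \bullet$ and
$\bullet \leftarrow \bullet \to \bullet$ in (P2) give the associativity law and
the two interchange laws.

\subsection{Suitable matchings}\label{kleisli}

\begin{Defn}
Let $F \colon \C \tor \D$, let $\Sigma = (\Sigma_n)_{n \in N} \in S^2\D$ and
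let $\Lambda = (\Lambda_l)_{l \in L} \in S^2\C$. The \defn{graph} of an element
$u = (\sigma, (f_i))$ of $SF(\abs\Sigma; \abs\Lambda)$ has vertex set $N + L$
and, for each position $i$ of $\abs\Sigma$, an edge joining the list which
contains $i$ to the list which contains $\sigma i$. We call $u$
\defn{suitable} if its graph is a tree, and write $\delta[F](\Sigma;\Lambda)$
for the set of suitable elements.
\end{Defn}

Arrows of $S^2\C$ and $S^2\D$ change the graph only by an isomorphism, so
$\delta[F]$ is a profunctor, plain over $F$. We put
$\delta_\C = \delta[\Hom_\C] \colon TS\C \tor ST\C$, and aim to make these the
components of a pseudo-distributive law
$(\delta, \oeta, \oeps, \omu, \oDelta)$, as defined in the Appendix.

The \defn{two-sided Kleisli bicategory} $Kl(\delta)$ of such a law has the
objects of $\Mod$, hom-categories $\Mod(T\C, S\D)$, identities
$I = \eta \circ \epsilon$, and composition
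\[ G \odot F = \mu \circ SG \circ \delta \circ TF \circ \Delta. \]
Its constraints come from the proof of the category axioms in the
one-dimensional case, on replacing each equation by the corresponding 2-cell.
Thus the associativity constraint is
\begin{align*}
H \odot (G \odot F)
 &\cong \mu \circ SH \circ \delta \circ T\mu \circ TSG \circ T\delta \circ TTF
   \circ T\Delta \circ \Delta \\
 &\cong \mu \circ SH \circ \mu T \circ S\delta \circ \delta S \circ TSG
   \circ T\delta \circ TTF \circ T\Delta \circ \Delta \\
 &\cong \mu \circ S\mu \circ SSH \circ S\delta \circ STG \circ \delta T
   \circ T\delta \circ \Delta S \circ TF \circ \Delta \\
 &\cong \mu \circ S\mu \circ SSH \circ S\delta \circ STG \circ S\Delta
   \circ \delta \circ TF \circ \Delta \;\cong\; (H \odot G) \odot F,
\end{align*}
using in turn \eqref{compositor}; $\omu$; pseudo-naturality and
(co)associativity; $\oDelta$; and \eqref{compositor}. The unit constraints are
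made likewise from $\oeps$ and $\oeta$. All that we shall need to know is that
they are pasted together from these structural cells.

\section{Deriving coherence from valuations}

\begin{Defn}
Let $\W$ be a symmetric strict monoidal category. A \defn{valuation} of a
category $\C$ is a functor $v \colon \C \to \W$. A valuation of a profunctor
$F \colon \C \tor \D$ between valued categories is a natural family of maps
$v \colon F(d;c) \to \W(vd, vc)$.
\end{Defn}

Valuations propagate by three rules.
\begin{itemize}
\item $\Hom_\C$ is valued by the functor $v$, and $G \circ F$ by
 $v(g,f) = v(g) \cdot v(f)$.
\item $S\C$ and $SF$ are valued by $v(c_1, \dots, c_n) = \bigotimes_i vc_i$ and
 $v(\sigma, (f_i)) = (\bigotimes_i vf_i) \cdot \sigma$, where the last $\sigma$
 is a symmetry of $\W$.
\item A profunctor which is plain over $F$ inherits its values from $SF$.
\end{itemize}
The third rule makes sense because \emph{flattening does not change values}:
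the tensor of $\W$ is strict, and a symmetry which permutes blocks is the
symmetry of the corresponding block permutation. This rule applies in
particular to $\eta_\C$, $\mu_\C$, $\epsilon_\C$, $\Delta_\C$ and $\delta_\C$.

\begin{Defn}
Let a string of profunctors $\C_0 \tor \cdots \tor \C_n$ be given, where
$n \geqslant 0$, and let $M$ and $M'$ be built from it by the three rules. A
2-cell $M \To M'$ is \defn{sound} if it preserves values, for every $\W$ and
every choice of valuations for the terms of the string.
\end{Defn}

By the first two rules, sound cells are closed under vertical and horizontal
composition, inverses, and application of $S$. Since the valuations are
arbitrary, a sound cell also preserves values when its string consists of
categories and profunctors which have themselves been built from others. For
example, if $\theta_\C$ is sound for every $\C$, then both $S\theta_\C$ and
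$\theta_{S\C}$ are sound as cells built from $\C$.

The associativity and unit constraints of $\Mod$ are sound, and we suppress
them. The cell \eqref{compositor} is sound, by naturality of the symmetry of
$\W$. So too is \eqref{yoneda}, by naturality of $v$, when $\phi_\ast$ is a
whiskering of $\eta$ or $\mu$ and $\psi^\ast$ a whiskering of $\epsilon$ or
$\Delta$, either being allowed to be an identity.

\begin{Prop}\label{unique}
Let $F$ be the composite of the given string, or $\Hom_{\C_0}$ if $n = 0$. If
$M'$ is soundly isomorphic to a profunctor plain over $F$, then there is at
most one sound cell $M \To M'$.
\end{Prop}
\begin{proof}
Let $\cat U$ be the collage of the string: the disjoint union of the $\C_i$,
with the elements of the given profunctors and of their composites adjoined as
arrows. Value the string in $\W = S\cat U$ by means of the inclusion
$\cat U \to S\cat U$. The value of an element of $SF$ is then that same
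element, regarded as an arrow of $S\cat U$. Hence an element of $M'(B;A)$ is
determined by its value.
\end{proof}

When the string is a single category $\C$, the valuation just used is
$\C \to S\C$. We call the resulting value of an element its \defn{wiring}. It
is found by flattening everything and composing in $S\C$.

\begin{Prop}\label{exist}
Let $M$ and $M'$ be parallel profunctors built from a category $\C$. Suppose
that, for all $A$ and $B$, wiring is injective on $M(B;A)$ and on $M'(B;A)$,
with the same image. Then there is a sound isomorphism $M \cong M'$.
\end{Prop}
\begin{proof}
Wiring is natural, so the wiring-preserving bijections form an isomorphism. For
any valuation of $\C$, the functor $v \colon S\C \to \W$ is strict symmetric
monoidal, and so commutes with the three rules. It therefore sends the wiring
of each element to the value of that element.
\end{proof}

\section{Constructing the pseudo-distributive law}

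\subsection{Trees}

For a set $E$ of edges of a graph $\mathcal H$, let $\mathcal H|E$ be the graph
with all the vertices of $\mathcal H$ and the edges in $E$. Let $\mathcal H/E$
be the graph whose vertices are the components of $\mathcal H|E$, and whose
edges are those outside $E$.

\begin{Prop}\label{contract}
$\mathcal H$ is a tree if and only if $\mathcal H|E$ is a forest and
$\mathcal H/E$ is a tree.
\end{Prop}
\begin{proof}
Subgraphs of trees are forests, so we may assume that $\mathcal H|E$ is a
forest. Passing to $\mathcal H/E$ then removes as many vertices as edges, and
preserves the number of components. But a graph is a tree just when it has one
component and one more vertex than it has edges.
\end{proof}

\subsection{(PDD1)}\label{pdd1}

\begin{Prop}\label{natural}
Let $\alpha$ be one of $\eta$, $\mu$, $\epsilon$, $\Delta$, $\delta$, with
components $S^p\C \tor S^q\C$. For each $F \colon \C \tor \D$, the maps
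\[ S^qF \circ \alpha_\C \longrightarrow \alpha[F] \longleftarrow
   \alpha_\D \circ S^pF \]
given by $(w,u) \mapsto \abs w \cdot u$ and $(u,w) \mapsto u \cdot \abs w$ are
sound isomorphisms. They make $\alpha$ a pseudo-natural transformation
$S^p \To S^q$.
\end{Prop}
\begin{proof}
The maps are well defined for $\delta$ because composing $u$ with $\abs w$
changes its graph only by an isomorphism. They are sound because flattening
preserves values. We show that the second is bijective; the first is symmetric.

Call an element of $S^pF$ \emph{straight} if all the permutations in it are
identities, and an arrow of $S^p\D$ a \emph{shuffle} if all the arrows of $\D$
in it are identities. Every element is uniquely a shuffle followed by a
straight element. Moreover, a straight element with target $\abs A$ is the
flattening of a unique straight element with target $A$. So, given $(u,w)$, we
may slide the shuffle part of $w$ into $u$, and then the straight part of the
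new $u$ into $w$. Thus every class contains a pair made of a shuffle and a
straight element. By the same two facts, each element of $\alpha[F](B;A)$ is
the image of exactly one such pair; in the case of $\delta$, note that an
element has the same graph as its shuffle part. This proves bijectivity.

The maps visibly commute with 2-cells $F \To F'$. The remaining two axioms for
a pseudo-natural transformation equate sound cells whose target is soundly
isomorphic to $\alpha[\Hom_\C]$ or to $\alpha[G \circ F]$. They hold by
Proposition~\ref{unique}.
\end{proof}

Write $\mu^{(i)} \colon S^i \To S$ for any composite of whiskerings of $\eta$
and $\mu$, and $\Delta^{(j)} \colon T \To T^j$ for any composite of whiskerings
of $\epsilon$ and $\Delta$; empty composites are allowed. For
$A = (A_1, \dots, A_n) \in S^{i+1}\C$, put
$A^\flat = (\abs{A_1}, \dots, \abs{A_n}) \in S^2\C$.

\begin{Cor}\label{coherence}
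Let $\alpha, \beta \colon S^p \To S^q$ be composites of whiskerings of the five
transformations above, where $\beta$ is of the form
\[ \mu^{(i)}, \qquad \Delta^{(j)} \qquad \text{or} \qquad
   \delta^{(i,j)} := S\Delta^{(j)} \circ \delta \circ T\mu^{(i)}. \]
Then there is at most one family of sound cells $\alpha_\C \To \beta_\C$, and
any such family is a modification.
\end{Cor}
\begin{proof}
The pseudo-naturality constraints of $\alpha$ and $\beta$ are pasted from sound
cells, and so are sound. In $\beta_\D \circ S^pF$, move $F$ past $\mu^{(i)}$,
if present, and apply Proposition~\ref{natural} and \eqref{yoneda}. In the
three cases, this identifies $(\beta_\D \circ S^pF)(B;A)$ soundly with
\[ SF(B; \abs A), \qquad SF(\abs B; A) \qquad \text{or} \qquad
   \delta[F](B^\flat; A^\flat), \]
each of which is plain over $F$. The modification axiom equates two sound cells
$S^qF \circ \alpha_\C \To \beta_\D \circ S^pF$, and so holds by
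Proposition~\ref{unique}. The case $F = \Hom_\C$ gives uniqueness.
\end{proof}

In passing, this yields the pseudomonad $S$. Any two composites $\mu^{(i)}$
with the same $i$ are soundly isomorphic by \eqref{yoneda}; these isomorphisms
are the constraints $\lambda$, $\rho$, $\tau$; and by the Corollary they are
modifications satisfying the two axioms. The pseudocomonad $T$ is dual. Its
constraints may equally be defined as mates, as in \cite{garner}: the units and
counits of $\eta_\C \dashv \epsilon_\C$ and $\mu_\C \dashv \Delta_\C$ are given
by flattening and composing, so that mates of sound cells are sound.

\subsection{(PDD2)}

\begin{Prop}\label{unit}
There are sound invertible modifications
$\oeta \colon \delta \circ T\eta \TO \eta T$ and
$\oeps \colon \epsilon S \TO S\epsilon \circ \delta$.
\end{Prop}
\begin{proof}
Let $\Sigma \in S^2\C$ and $\Gamma \in S\C$. By \eqref{yoneda}, wiring
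identifies $(\delta \circ T\eta)_\C(\Sigma;\Gamma)$ with
$\delta_\C(\Sigma; \Gamma^\flat)$. The entries of $\Gamma^\flat$ are
singletons, so the graph of any $u \colon \abs\Sigma \to \Gamma$ is a disjoint
union of stars, one for each entry of $\Sigma$. The set is therefore all of
$S\C(\abs\Sigma, \Gamma)$ if $\Sigma$ has exactly one entry, and is empty
otherwise. Wiring identifies
$(\eta T)_\C(\Sigma;\Gamma) = S^2\C(\Sigma, (\Gamma))$ with the same set. Now
Proposition~\ref{exist} gives the components of $\oeta$, and
Corollary~\ref{coherence}, applied to their inverses, shows that they form a
modification. Reversing all arrows gives $\oeps$.
\end{proof}

\subsection{(PDD3)}

\begin{Prop}\label{mult}
There are sound invertible modifications
\[ \omu \colon \mu T \circ S\delta \circ \delta S \TO \delta \circ T\mu
 \qquad \text{and} \qquad
 \oDelta \colon S\Delta \circ \delta \TO \delta T \circ T\delta \circ \Delta S. \]
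\end{Prop}
\begin{proof}
Write $\bigcup \colon S^3\C \to S^2\C$ for concatenation of the outer entries.
Fix $\Sigma = (\Sigma_n)_{n \in N} \in S^2\C$ and
$\Psi = (\Psi_r)_{r \in R} \in S^3\C$. Let
$\bigcup\Psi = \Lambda = (\Lambda_l)_{l \in L}$, and let $\pi \colon L \to R$
record the entry of $\Psi$ from which each $\Lambda_l$ comes.

To an arrow $u \colon \abs\Sigma \to \abs\Psi = \abs\Lambda$ we associate a
graph $\mathcal H_u$ on $N + L + R$, with two kinds of edge: the set $E$ of
edges of the graph of $u$ on $N + L$; and a set $E'$ consisting of one edge
from $l$ to $\pi l$ for each $l \in L$. We claim that at $(\Sigma;\Psi)$, wiring
identifies both the source and the target of $\omu$ with
\[ \{\, u \mid \mathcal H_u \text{ is a tree} \,\}. \]

The target is $\delta_\C(\Sigma; \Psi^\flat)$, by \eqref{yoneda}. This is the
set of $u$ for which $\mathcal H_u/E'$ is a tree. Since $\mathcal H_u|E'$ is a
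disjoint union of stars, Proposition~\ref{contract} proves the claim here.

An element of the source is represented by objects $\Phi, \Phi' \in S^3\C$ and
a triple
\[ a \in S^2\C(\Sigma, {\textstyle\bigcup}\Phi), \qquad
   b \in (S\delta_\C)(\Phi;\Phi'), \qquad
   c \in \delta_{S\C}(\Phi';\Psi) \subseteq
     S^2\C({\textstyle\bigcup}\Phi', \Lambda). \]
Slide the outer permutation of $b$ into $c$. Then $\Phi$ and $\Phi'$ have a
common index set $K$, and $b$ is a family of suitable matchings
$b_k \in \delta_\C(\Phi_k; \Phi'_k)$. Let $N_k \subseteq N$ index the entries of
$\Sigma$ which $a$ sends into $\Phi_k$, and let $L_k \subseteq L$ index the
entries of $\Lambda$ to which $c$ sends those of $\Phi'_k$. Apart from these
partitions, $a$ and $c$ consist of arrows $(\Sigma_n)_{n \in N_k} \to \Phi_k$
and $\Phi'_k \to (\Lambda_l)_{l \in L_k}$ of $S^2\C$, and we slide these into
$b$. We arrive at a \emph{normal} triple: one in which
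\[ \Phi_k = (\Sigma_n)_{n \in N_k}, \qquad \Phi'_k = (\Lambda_l)_{l \in L_k},
   \qquad b = (\id, (b_k)), \]
while $a$ and $c$ merely regroup the entries of $\Sigma$ and $\Lambda$.

The wiring $u$ of a normal triple is the union of the $b_k$. The $b_k$ are all
suitable just when the graph of $u$ on $N + L$ is a forest whose components are
the sets $N_k + L_k$; and in that case the graph of $c$, which has vertices
$K + R$ and edges $L$, is $\mathcal H_u/E$. So a normal triple amounts to an
arrow $u$ for which $\mathcal H_u|E$ is a forest and $\mathcal H_u/E$ is a
tree, together with an ordering of the components of the graph on $N + L$. A
change of this ordering is effected by sliding permutations of the entries of
$\Phi$ and $\Phi'$. Hence wiring is injective, and by
Proposition~\ref{contract} its image is as claimed.

Proposition~\ref{exist} and Corollary~\ref{coherence} now give $\omu$.
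Reversing all arrows gives $\oDelta$.
\end{proof}

\subsection{(PDA1)--(PDA10)}

\begin{Prop}\label{law}
The data $(\delta, \oeta, \oeps, \omu, \oDelta)$ satisfy (PDA1)--(PDA10).
\end{Prop}
\begin{proof}
Each axiom equates two modifications $\theta, \theta' \colon \alpha \TO \alpha'$
pasted from sound invertible cells. One of the two pastings passes through a
transformation $\delta^{(i,j)}$, with $(i,j)$ as recorded in the Appendix. So
there is a sound invertible $\kappa \colon \alpha' \TO \delta^{(i,j)}$. By
Corollary~\ref{coherence} we have $\kappa\theta = \kappa\theta'$, and hence
$\theta = \theta'$.
\end{proof}

\begin{Rk}
This is the law of \cite{garner}. The component at $\C$ is obtained there by
pulling back the inclusion of $\delta_1$ along $S\C \to S1$, which gives our
$\delta_\C$. The structural cells there commute with the projections onto $S$,
and so preserve the values used in the proof of Proposition~\ref{unique}; thus
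they agree with ours.
\end{Rk}

\subsection{Monads in $Kl(\delta)$}

Fix a set $X$ and collections $P_1, \dots, P_n$. We value $X$ in
$\Diag(P_1 + \dots + P_n)$ by $x \mapsto (x)$, and each $P_i$ by sending a
polymap to its one-vertex tree. In a $(P_1 + \dots + P_n)$-tree
$\Gamma \to \Theta$, place $\Gamma$ on level $0$, the vertices labelled from
$P_i$ on level $i$, and $\Theta$ on level $n+1$. We call it an
\defn{$n$-level tree} if every wire runs from one level to the next. Levels may
be empty.

\begin{Prop}\label{levels}
Taking values identifies $P_1 \odot P_2$ with the two-level trees, and both
$(P_1 \odot P_2) \odot P_3$ and $P_1 \odot (P_2 \odot P_3)$ with the
three-level trees. Under these identifications, the associativity constraint is
the identity, and the unit constraints erase the vertices labelled from $I$.
\end{Prop}
\begin{proof}
Take an element of
$(\mu \circ SP_1 \circ \delta \circ TP_2 \circ \Delta)(\Gamma;\Theta)$, and
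slide away the outer permutations in $SP_1$ and $TP_2$. What remains is a list
of $P_1$-polymaps, a list of $P_2$-polymaps, a suitable matching of the outputs
of the first with the inputs of the second, and bijections joining the other
inputs and outputs to $\Gamma$ and $\Theta$. This is a two-level tree with
orderings of the vertices on each level, and of the inputs and outputs of each
vertex. Its value forgets the orderings, and any change of orderings is
effected by sliding arrows of $S^2X$. This proves the first assertion.

An element of $(P_1 \odot P_2) \odot P_3$ is therefore a two-level tree whose
first-level vertices are labelled by two-level trees, and its value is obtained
by substituting these for their vertices. By Proposition~\ref{contract} this is
a three-level tree. Every three-level tree arises exactly once: the inner trees
must be the components of its subgraph on levels $1$ and $2$, and by
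Proposition~\ref{contract} these are trees whose contraction leaves a tree. The
other bracketing is symmetric.

Finally, the constraints of $Kl(\delta)$ are pasted from sound cells
(\S\ref{kleisli}), and so preserve values. This gives the last assertion, since
$I$ has just one element $(x) \to (x)$ for each $x \in X$ and no others, and
the value of that element is a bare wire.
\end{proof}

Consequently, a monad on $X$ in $Kl(\delta)$ is a collection $P$ with elements
$\id_x \in P(x;x)$ and a natural map $m$ from two-level trees labelled in $P$
to $P$, such that:
\begin{enumerate}[(M1)]
\item if all the vertices on one level of $t$ are identities, then $m(t)$ is
 the one-vertex tree obtained by erasing them;
\item $m(t_{12}) = m(t_{23})$ for every three-level tree $t$. Here $t_{ij}$ is
 obtained by replacing each component $s$ of the subgraph on levels $i$ and $j$
 by a vertex labelled $m(s)$.
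\end{enumerate}

\begin{Prop}\label{compare}
For a collection $P$ with elements $\id_x \in P(x;x)$, there is a bijection
between compositions satisfying (P1) and (P2), and maps $m$ satisfying (M1) and
(M2).
\end{Prop}
\begin{proof}
Suppose first that $P$ is a polycategory. Contracting all the edges of a
$P$-tree $t$ gives a polymap $[t]$, which we claim is independent of the order.
Indeed, for distinct edges $e$ and $e'$ we have $t/e/e' = t/e'/e$, by (P2) if
they meet and trivially if they do not. So, by induction on the number of
edges, $[t/e] = [t/e/e'] = [t/e']$. Put $m(t) = [t]$. Then (M1) follows from
(P1), and both sides of (M2) are equal to $[t]$.

Suppose conversely that $m$ is given. An \emph{$n$-height} on a $P$-tree $t$ is
a function $h$ from its vertices to $\{1, \dots, n\}$ which strictly increases
along each edge, from output to input. It determines an $n$-level tree $t^h$,
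the \emph{padding} of $t$, in which each wire receives an identity vertex on
every level that it skips. If $t$ has one vertex and $n = 2$, then
$m(t^h) = t$ by (M1). If $t$ has two vertices, then it has a unique $2$-height
$h$, and we define its composite to be $m(t^h)$. Then (P1) follows from (M1).

Let $h$ be a $3$-height on $t$ for which at most one edge joins heights $1$ and
$2$. Each component of $t^h$ on levels $1$ and $2$ is a padded vertex, the
padding of that edge, or a pair of inserted identities. Hence:
\begin{itemize}
\item[$(\ast)$] $(t^h)_{12}$ is obtained from $t$ by contracting that edge, if
 there is one, merging heights $1$ and $2$, and padding.
\end{itemize}
The same holds for heights $2$ and $3$. Applied to a chain
$\bullet \to \bullet \to \bullet$, this shows that (M2) gives (P2) for chains.

Next let $h$ be a $2$-height on $t$, and let $z$ be a vertex which lies on just
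one edge $e$. We claim that
\begin{equation}\label{leaf}
 m(t^h) = m\big((t/e)^h\big),
\end{equation}
where the new vertex of $t/e$ takes the height of the neighbour of $z$. Define
a $3$-height $h'$ by giving $z$ height $2$, and every other vertex height $1$
or $3$ according as $h$ gives it $1$ or $2$. If $h(z) = 1$, then $(\ast)$ gives
$(t^{h'})_{12} = t^h$ and $(t^{h'})_{23} = (t/e)^h$; if $h(z) = 2$, the two are
exchanged. In either case (M2) gives \eqref{leaf}. Now a tree with two edges
$e$, $e'$ which is not a chain has a $2$-height $h$, and \eqref{leaf} applies
to both edges, so that $t/e/e' = m(t^h) = t/e'/e$. This completes the proof of
(P2).

The two constructions are mutually inverse. Starting from $m$, repeated use of
\eqref{leaf} gives $m(t^h) = [t]$ for every $2$-height $h$, and a two-level
tree is its own padding; so we recover $m$. Starting from a polycategory, the
new composite of a two-vertex tree $t$ is $[t^h]$. Contracting away the
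inserted identities first shows, by (P1), that this is the original composite
$[t]$.
\end{proof}

Propositions \ref{law}, \ref{levels} and \ref{compare} together prove Garner's
theorem:

\begin{Thm}
The profunctors $\delta_\C$ of suitable matchings form a pseudo-distributive
law of the pseudocomonad $(T, \epsilon, \Delta)$ over the pseudomonad
$(S, \eta, \mu)$ on $\Mod$. For every set $X$, symmetric polycategories with
object set $X$ correspond bijectively to monads on the discrete category $X$ in
$Kl(\delta)$.
\end{Thm}

\section*{Appendix: The axioms}

We recall the definitions, numbered as in \cite{garner}; for laws between two
pseudomonads, see \cite{marmolejo}. A pasting is specified by its source, its
target and the list $[\theta_1, \dots, \theta_n]$ of the cells applied in turn.
The symbol $\cong$ stands for a pseudo-naturality constraint, and the
constraints of homomorphisms are suppressed.

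\begin{Defn}
A \defn{pseudomonad} is a homomorphism $S$ with pseudo-natural transformations
$\eta \colon 1 \To S$ and $\mu \colon SS \To S$ and invertible modifications
$\lambda \colon \mu \circ S\eta \TO 1$, $\rho \colon \mu \circ \eta S \TO 1$
and $\tau \colon \mu \circ \mu S \TO \mu \circ S\mu$, such that
\begin{align*}
 [\tau S, \tau, S\tau] = [\tau, {\cong}, \tau]
   &\colon \mu \circ \mu S \circ \mu SS \TO \mu \circ S\mu \circ SS\mu, \\
 [\tau, S\rho] = [\lambda S] &\colon \mu \circ \mu S \circ S\eta S \TO \mu.
\end{align*}
A \defn{pseudocomonad} $(T, \epsilon, \Delta)$ has invertible modifications
$\lambda' \colon 1 \TO T\epsilon \circ \Delta$,
$\rho' \colon 1 \TO \epsilon T \circ \Delta$ and
$\tau' \colon T\Delta \circ \Delta \TO \Delta T \circ \Delta$, satisfying the
dual axioms.
\end{Defn}

\begin{Defn}
A \defn{pseudo-distributive law} of $T$ over $S$ consists of:
\begin{enumerate}[(PDD1)]
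\item a pseudo-natural transformation $\delta \colon TS \To ST$;
\item invertible modifications $\oeta$, $\oeps$ of the shapes in
 Proposition~\ref{unit};
\item invertible modifications $\omu$, $\oDelta$ of the shapes in
 Proposition~\ref{mult};
\end{enumerate}
subject to the ten axioms below. The last column gives the pair $(i,j)$ used in
the proof of Proposition~\ref{law}.
{\small\allowdisplaybreaks
\begin{alignat*}{3}
&\text{(PDA1)}\quad && [\oeps, \oeta] = [{\cong}, {\cong}] \colon
  \epsilon S \circ T\eta \TO S\epsilon \circ \eta T &\quad& (0,0) \\
&\text{(PDA2)} && [\omu, T\rho] = [\oeta S, {\cong}, \rho T] \colon
  \mu T \circ S\delta \circ \delta S \circ T\eta S \TO \delta && (1,1) \\
&\text{(PDA3)} && [\omu, T\lambda] = [{\cong}, S\oeta, \lambda T] \colon
  \mu T \circ S\delta \circ \delta S \circ TS\eta \TO \delta && (1,1) \\
&\text{(PDA4)} && [S\rho', \oDelta] = [\rho' S, {\cong}, \oeps T] \colon
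  \delta \TO S\epsilon T \circ \delta T \circ T\delta \circ \Delta S && (1,1) \\
&\text{(PDA5)} && [S\lambda', \oDelta] = [\lambda' S, T\oeps, {\cong}] \colon
  \delta \TO ST\epsilon \circ \delta T \circ T\delta \circ \Delta S && (1,1) \\
&\text{(PDA6)} && [{\cong}, \omu S, \omu, T\tau]
   = [\tau T, S\omu, {\cong}, \omu] \colon && (3,1) \\*
& && \qquad \mu T \circ \mu ST \circ SS\delta \circ S\delta S \circ \delta SS
   \TO \delta \circ T\mu \circ TS\mu \\
&\text{(PDA7)} && [\oDelta, {\cong}, T\oDelta, \tau' S]
   = [S\tau', \oDelta, \oDelta T, {\cong}] \colon && (1,3) \\*
& && \qquad ST\Delta \circ S\Delta \circ \delta \TO
   \delta TT \circ T\delta T \circ TT\delta \circ \Delta TS \circ \Delta S \\
&\text{(PDA8)} && [\oeps S, S\oeps, {\cong}, \omu] = [{\cong}, \oeps] \colon
  \mu \circ \epsilon SS \TO S\epsilon \circ \delta \circ T\mu && (2,0) \\
&\text{(PDA9)} && [\oDelta, {\cong}, T\oeta, \oeta T] = [\oeta, {\cong}] \colon
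  S\Delta \circ \delta \circ T\eta \TO \eta TT \circ \Delta && (0,2) \\
&\text{(PDA10)}\quad && [S\oDelta, \oDelta S, {\cong}, \omu T, T\omu, {\cong}]
   = [{\cong}, \omu, \oDelta] \colon && (2,2) \\*
& && \qquad \mu TT \circ SS\Delta \circ S\delta \circ \delta S \TO
   \delta T \circ T\delta \circ \Delta S \circ T\mu
\end{alignat*}}
\end{Defn}

\begin{thebibliography}{99}
\bibitem{cs} J.~R.~B. Cockett and R.~A.~G. Seely, Weakly distributive
categories, \emph{J. Pure Appl. Algebra} 114 (1997), 133--173.
\bibitem{fghw} M. Fiore, N. Gambino, M. Hyland and G. Winskel, Relative
pseudomonads, Kleisli bicategories, and substitution monoidal structures,
\emph{Selecta Math.} 24 (2018), 2791--2830. arXiv:1612.03678.
\bibitem{gan} W.~L. Gan, Koszul duality for dioperads, \emph{Math. Res. Lett.}
10 (2003), 109--124. arXiv:math/0201074 (whose section numbers we use).
\bibitem{clubs} R. Garner, Double clubs, \emph{Cah. Topol. G\'eom. Diff\'er.
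Cat\'eg.} 47 (2006), 261--317. arXiv:math/0606733.
\bibitem{garner} R. Garner, Polycategories via pseudo-distributive laws,
\emph{Adv. Math.} 218 (2008), 781--827. arXiv:math/0606735 (whose section
numbers we use).
\bibitem{gh} R. Garner and T. Hirschowitz, Shapely monads and analytic
functors, \emph{J. Logic Comput.} 28 (2018), 33--83. arXiv:1512.05980.
\bibitem{js} A. Joyal and R. Street, The geometry of tensor calculus, I,
\emph{Adv. Math.} 88 (1991), 55--112.
\bibitem{koslowski} J. Koslowski, A monadic approach to polycategories,
\emph{Theory Appl. Categ.} 14 (2005), 125--156.
\bibitem{marmolejo} F. Marmolejo, Distributive laws for pseudomonads,
\emph{Theory Appl. Categ.} 5 (1999), 91--147.
\bibitem{szabo} M.~E. Szabo, Polycategories, \emph{Comm. Algebra} 3 (1975),
663--689.
\bibitem{vallette} B. Vallette, A Koszul duality for props, \emph{Trans. Amer.
Math. Soc.} 359 (2007), 4865--4943. arXiv:math/0411542.
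\end{thebibliography}

\end{document}
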